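\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hr}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\alt}{\mathop{\mathrm{Alt}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{Amenable groups beyond recurrent extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that subgroups, extensions, directed unions and extensions by
recurrent groupoids do not suffice to construct all amenable groups,
whatever subgroup-closed class one starts from, unless that class
already contains every countable amenable group. We also give a
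finitely presented amenable group that cannot be constructed in this
way from residually finite groups, torsion groups and groups of
sub-exponential growth. The examples come from a fixed point theorem
for amenable groups. It implies that every countable amenable group
embeds in a finitely generated amenable group $G$ containing $G\wr G$.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of M.~Day~\cite{day}, one has tried to describe amenable
groups as the groups obtained from a few basic ones by a few
operations. Finite and abelian groups are not enough, as the groups of
intermediate growth show~\cite{gri84}. Groups of sub-exponential growth
are not enough either, as the Basilica group shows~\cite{gz,bv}.
K.~Juschenko, V.~Nekrashevych and M.~de la Salle~\cite{jns} then found
a new operation that preserves amenability. It produces the Grigorchuk
group, the Basilica group, and the finitely generated simple amenable
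groups of~\cite{jm}.

We show here that the list of operations is still incomplete, and that
no enlargement of the class of basic groups repairs it.

Let us recall the operation. Let $\Gamma$ be a finitely generated group
of homeomorphisms of a topological space. Let $\Hr$ be a groupoid of
germs on that space, containing all identity germs, and let $[[\Hr]]$
be the group of homeomorphisms all of whose germs lie in $\Hr$. A point
is \emph{singular} for $g\in\Gamma$ if the germ of $g$ there is not in
$\Hr$. Suppose that every $g$ has finitely many singular points, and
that the $\Gamma$-orbits of these points have recurrent Schreier
graphs. We then call $\Gamma$ a \emph{recurrent extension}. Its
\emph{pieces} are $\Gamma\cap[[\Hr]]$ and the groups of germs of the
point stabilizers of $\Gamma$. The main theorem of~\cite{jns} states
that $\Gamma$ is amenable if $[[\Hr]]$ and the groups of germs are
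amenable.

For a class of groups $\Bc$, let $\Rc(\Bc)$ be the smallest class that
contains $\Bc$, is closed under subgroups, extensions and directed
unions, and contains every recurrent extension whose pieces it
contains.

\begin{theorem}
\label{th:main}
Let $\Bc$ be a class of groups closed under taking subgroups. If some
countable amenable group is not in $\Bc$, then some finitely generated
amenable group is not in $\Rc(\Bc)$.
\end{theorem}

The hypothesis passes to countable unions of classes: take the direct
sum of the omitted groups. So $\Bc$ may contain at the same time all
residually finite groups, all torsion groups, all groups satisfying a
law, and all groups of sub-exponential growth. It may also contain all
subgroups of finitely presented groups, and hence the recently
constructed finitely presented simple amenable group~\cite{openai}.

For a more specific class $\Bc$, the example can itself be finitely
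presented.

\begin{theorem}
\label{th:fp}
Let $\Bc$ consist of all residually finite groups, all torsion groups,
and all groups whose finitely generated subgroups have sub-exponential
growth. Then there is a finitely presented amenable group that is not
in $\Rc(\Bc)$.
\end{theorem}

These results fall short of a complete answer in one respect: taking
quotients is not among our operations. Quotients are not needed to
construct the elementary amenable groups~\cite{chou}, and $\Bc$ may be
closed under them. But we do not know whether the theorems remain true
if a quotient may be taken after a recurrent extension.

Amenability of the examples requires an argument that does not use
recurrence. We use a fixed point theorem (Theorem~\ref{th:fixed}),
whose main consequence is the following.

\begin{theorem}
\label{th:selfwreath}
Every countable amenable group embeds in an amenable group $G$ that is
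generated by four copies of $\alt(5)$ and has a subgroup isomorphic to
the restricted regular wreath product $G\wr G$.

For every faithful action of $G$ on a set $V$, some subgroup isomorphic
to $G$ has a free orbit in $V^4$.
\end{theorem}

Proving amenability by comparing a group with a copy of itself is the
``M\"unchhausen trick'' of~\cite{bv,kai}. There it is applied to the
speed or the entropy of a random walk. We apply it to Reiter's
condition, using product vectors as in~\cite{jm,jns}; see
also~\cite{sz}. Groups isomorphic to their wreath product with a finite
alternating group appear in~\cite{neumann,wilson}. Bounded automata
over infinite alphabets were treated in~\cite{reinke} under a
recurrence assumption. Our groups act on alphabets that are transient,
and that may be the group under construction. The passage to a finitely
presented group by an ascending HNN extension follows~\cite{gri98}.

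Section~\ref{s:marked} contains two estimates for wreath products. The
groups are constructed in Section~\ref{s:fixed}. In
Section~\ref{s:recurrent} we show that they lie outside $\Rc(\Bc)$.

\section{Marked groups and wreath products}
\label{s:marked}

\subsection{Marked groups}

Let $B$ be the alternating group on $\{0,\dots,4\}$. It is a perfect
group of order $60$.

\begin{defi}
An \emph{$m$-marked group} is a group $L$ together with injective
homomorphisms $\lambda_1,\dots,\lambda_m\colon B\to L$ whose images
generate $L$. A \emph{letter} is a pair $(j,b)$ with $1\le j\le m$ and
$b\in B$; it represents $\lambda_j(b)$. Two $m$-marked groups are
\emph{$r$-close} if the same words of length at most $r$ in the letters
are trivial in both.
\end{defi}

Marked groups are perfect, and any two $m$-marked groups are $1$-close.
Suppose that $L_k$ and $L_{k+1}$ are $2^k$-close for every $k\ge0$. The
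words that are trivial in $L_k$ for all large $k$ then define a marked
group, the \emph{limit} of the sequence. It is $2^k$-close to $L_k$.

By a \emph{test vector} on $L$ we mean a non-negative, finitely
supported unit vector in $\ell^2(L)$. The group acts on test vectors by
left translations. Put
\[
\eps(L)=\inf_f\,\max_s\|sf-f\|^2,
\]
where $f$ runs over the test vectors and $s$ over the letters. Then
$0\le\eps(L)\le2$. By Reiter's condition, $L$ is amenable if and only
if $\eps(L)=0$.

The first two steps in the next proof are the classical construction
of~\cite{nn}.

\begin{lemma}
\label{lem:embed}
Every countable amenable group $A$ embeds in an amenable $3$-marked
group.
\end{lemma}

\begin{proof}
Let $D\le A^{\Z}\rtimes\Z$ be generated by the shift and by the
functions that are trivial on $x<0$ and constant on $x\ge0$.
Commutators of these functions with the shift are supported at one
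point, and give an embedding $A\le[D,D]$. The group $D$ is amenable,
being an extension of $\bigoplus_{\Z}A$ by $A\times\Z$.

Write $D=\{d_1,d_2,\dots\}$. Let $E\le D^{\Z}\rtimes\Z$ be generated by
the shift $z$ and by the function $y$ equal to $d_j$ at $2^j$ and
trivial elsewhere. The supports of two different translates of $y$ have
at most one common point. Hence $E$ is an extension of a subgroup of
$\bigoplus_{\Z}D$ by a metabelian group, and is amenable. For $i\ne j$,
the commutator of the translates of $y$ by $-2^i$ and $-2^j$ is
$[d_i,d_j]$ placed at $0$. So $[D,D]\le[E,E]$.

Write $e_k$ for the element $e\in E$ placed in coordinate $k$ of
$E^5\rtimes B$. The subgroup $C$ generated by $B$, $y_0By_0^{-1}$ and
$z_0Bz_0^{-1}$ is amenable and $3$-marked. It contains $y_0y_k^{-1}$
and $z_0z_k^{-1}$ for $1\le k\le4$. Therefore it contains
$[y_0y_1^{-1},z_0z_2^{-1}]=[y,z]_0$ and all conjugates of this element
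by $E$ in coordinate $0$. Thus $[E,E]\le C$.
\end{proof}

\subsection{Wreath products}

Let $K$ and $H$ be marked groups, and let $X$ be a transitive $H$-set
with a base point $x_0$. We mark
\[
K\wr_XH=\Bigl(\bigoplus_XK\Bigr)\rtimes H
\]
by the marking of $K$, placed at $x_0$, followed by the marking of $H$.
We call the copy of $K$ at $x_0$ the \emph{lamp group}, and $H$ the
\emph{top group}. If $X$ is a point, we get $K\times H$. If $X=H$, we
get the regular wreath product $K\wr H$.

\begin{lemma}
\label{lem:wreath}
\begin{enumerate}
\item $\eps(K\wr_XH)\le\max(\eps(K),\eps(H))$.
\item If $K$ and $K'$ are $r$-close, then $K\wr_XH$ and $K'\wr_XH$ are
$r$-close, and $K\wr K$ and $K'\wr K'$ are $r$-close.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ and $u$ be test vectors on $K$ and $H$, and put
$Y=\{h^{-1}x_0:u(h)\ne0\}$. For $h\in H$ and $\phi\in\bigoplus_XK$,
define
\[
F(h\phi)=u(h)\prod_{x\in Y}f(\phi(x))
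\]
if $\phi$ is supported in $Y$, and $F(h\phi)=0$ otherwise. This is a
test vector. A top letter $s$ changes only $h$, so
$\|sF-F\|=\|su-u\|$. A lamp letter $s$ leaves $h$ unchanged and
multiplies $\phi(h^{-1}x_0)$ by $s$. So $\|sF-F\|=\|sf-f\|$.

(2) A word of length at most $r$ represents an element $\phi h$, where
$h$ is the product of its top letters. The value $\phi(x)$ is the
product of those lamp letters for which the preceding top letters send
$x_0$ to $x$. In $K\wr_XH$ these are words of length at most $r$ that
do not depend on $K$. In $K\wr K$, two lamp letters contribute to the
same value exactly when the top letters between them have trivial
product. This condition is the same for $K$ and $K'$. In both cases,
triviality of the word depends only on the relations of length at most
$r$ in $K$.
\end{proof}

\subsection{Spreading a marking}

The next construction reduces the number of marked subgroups to four,
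and at the same time decreases $\eps$.

Let $(L,\lambda_1,\dots,\lambda_m)$ be a marked group, and let $d\ge2$.
Put $n=4dm+1$. Cover $\{0,\dots,n-1\}$ by the blocks
\[
I_i=\{4i,\dots,4i+4\},\qquad 0\le i<dm,
\]
and let $B$ act on each block in the obvious way. Put $p_j=4dj$ for
$1\le j\le m$. Define four embeddings of $B$ in
\[
S_d(L)=L^n\rtimes\alt(n)
\]
as follows.
\begin{itemize}
\item $\alpha_0(b)$ acts as $b$ on all blocks $I_i$ with $i$ even.
\item $\alpha_1(b)$ acts as $b$ on all blocks $I_i$ with $i$ odd.
\item $\alpha_2(b)$ acts as $b$ on $I_0$.
\item $\beta(b)\in L^n$ has value $\lambda_j(b)$ at $p_j$ for each $j$,
and is trivial elsewhere.
\end{itemize}
The permutations $\alpha_e(b)$ fix all points outside the indicated
blocks.

\begin{proposition}
\label{pr:spread}
\begin{enumerate}
\item These embeddings make $S_d(L)$ a $4$-marked group.
\item If $L$ and $L'$ are $r$-close, then $S_d(L)$ and $S_d(L')$ are
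$2r$-close.
\item $\eps(S_d(L))\le\dfrac{50m}{d}\,\eps(L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $W$ be the subgroup generated by the four images. It contains
$\alt(I_0)$. Suppose that it contains $\alt\{0,\dots,4i\}$, where
$1\le i<dm$, and let $e\in\{0,1\}$ be the parity of $i$. The
permutations $\alpha_e(b)$ preserve $\{0,\dots,4i-1\}$, and can send
$4i$ to any point $x\in I_i$. Conjugating by them shows that $W$
contains the cycles $(0,1,x)$, and hence $\alt\{0,\dots,4i+4\}$. By
induction, $W\ge\alt(n)$.

For each $j$ there is an even permutation $a$ that fixes $p_j$ and
moves the other points $p_i$ out of $\{p_1,\dots,p_m\}$. Then
$[\beta(b),a\beta(b')a^{-1}]$ is $\lambda_j([b,b'])$ placed at $p_j$.
Since $B$ is perfect and $\alt(n)$ is transitive, $W$ contains $L^n$.

(2) Let $w$ be a word of length at most $2r$, representing $\phi a$
with $\phi\in L^n$ and $a\in\alt(n)$. The permutation $a$ does not
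depend on $L$. The value $\phi(x)$ is a product of elements
$\lambda_j(b)$, one for each occurrence of $\beta(b)$ in $w$ whose
preceding permutation letters send $p_j$ to $x$. This expression does
not depend on $L$ either.

If two consecutive factors have different indices $j$, then the
corresponding occurrences in $w$ are separated by a permutation letter.
After merging consecutive factors with equal indices, we therefore get
a word of length $k$ with $2k-1\le2r$. So $k\le r$, and (2) follows.

(3) Take $\eta>\eps(L)$, and a test vector $f$ with
$\|sf-f\|^2\le\eta$ for all letters $s$. The test vector
\[
f_j=\Bigl(\frac1{60}\sum_{b\in B}(\lambda_j(b)f)^2\Bigr)^{1/2}
\]
is $\lambda_j(B)$-invariant. The triangle inequality in $\ell^2(B)$,
applied at each point of $L$, gives $\|f_j-f\|^2\le\eta$. Hence
$\|f_j-f_{j+1}\|\le2\sqrt\eta$, and the angle between $f_j$ and
$f_{j+1}$ is at most $\pi\sqrt\eta$.

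Define test vectors $g_0,\dots,g_{n-1}$ on $L$ as follows. Put
$g_x=f_1$ for $x\le p_1$. For $p_j\le x\le p_{j+1}$, let the vectors
$g_x$ be equally spaced on the shortest arc of the unit sphere from
$f_j$ to $f_{j+1}$. Then $g_{p_j}=f_j$. If $|x-y|\le4$, the angle
between $g_x$ and $g_y$ is at most $\pi\sqrt\eta/d$.

Consider the test vector on $S_d(L)$ given by
\[
F(\phi a)=|\alt(n)|^{-1/2}\prod_{x=0}^{n-1}g_x(\phi(x)).
\]
It is invariant under $\beta(B)$. A letter $s=\alpha_e(b)$ moves every
point by at most $4$, and
$\langle sF,F\rangle=\prod_x\langle g_x,g_{s(x)}\rangle$. All factors
lie in $[0,1]$, so
\[
\|sF-F\|^2\le\sum_x2\bigl(1-\langle g_x,g_{s(x)}\rangle\bigr)
\le n\,\frac{\pi^2\eta}{d^2}\le\frac{50m}{d}\,\eta.\qedhere
\]
\end{proof}

\section{Amenable groups containing their own wreath products}
\label{s:fixed}

\subsection{A fixed point theorem}

Let $P=B*B*B*B$, with its natural $4$-marking.

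\begin{theorem}
\label{th:fixed}
Let $\Phi$ assign an $m$-marked group to every $4$-marked group.
Suppose that:
\begin{enumerate}
\item if $K$ and $K'$ are $r$-close, then so are $\Phi(K)$ and
$\Phi(K')$;
\item $\eps(\Phi(K))\le\eps(K)$ for every $K$.
\end{enumerate}
Put $\Psi=S_{100m}\circ\Phi$. Then the sequence $\Psi^k(P)$ has a limit
$G$. The marked groups $G$ and $\Psi(G)$ are isomorphic, and $G$ is
amenable.
\end{theorem}

\begin{proof}
By (1) and Proposition~\ref{pr:spread}(2), the map $\Psi$ sends
$r$-close groups to $2r$-close groups. Since $P$ and $\Psi(P)$ are
$1$-close, $\Psi^k(P)$ and $\Psi^{k+1}(P)$ are $2^k$-close. So the
limit $G$ exists. For every $k$, both $G$ and $\Psi(G)$ are
$2^{k+1}$-close to $\Psi^{k+1}(P)$. Hence they have the same relations.

By (2) and Proposition~\ref{pr:spread}(3),
\[
\eps(G)=\eps(\Psi(G))\le\tfrac12\eps(\Phi(G))\le\tfrac12\eps(G).
\]
As $\eps(G)$ is finite, it is zero.
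\end{proof}

From now on we identify $G$ with $\Psi(G)=\Phi(G)^n\rtimes\alt(n)$, and
regard $\Phi(G)$ as the subgroup in coordinate $0$.

\subsection{The regular wreath product}
\label{ss:regular}

Let $A$ be a countable amenable group. By Lemma~\ref{lem:embed}, the
group $A\times\Z^9$ embeds in an amenable $3$-marked group $C$. Put
\[
\Phi(K)=(K\wr K)\times C.
\]
Lemma~\ref{lem:wreath} shows that $\Phi$ satisfies the conditions of
Theorem~\ref{th:fixed}. We denote the resulting amenable group by
$G_A$. It contains $A\times\Z^9$ and $G_A\wr G_A$. This proves the
first statement of Theorem~\ref{th:selfwreath}.

\subsection{A finitely presented example}
\label{ss:fp}

Let $Y=\{0,\dots,4\}\times\{0,1,2,\dots\}$, a union of five rays. Let
$J$ be the group of permutations $g$ of $Y$ for which there are
$b\in B$ and integers $k_i$ such that
\[
g(i,x)=(b(i),x+k_i)\quad\text{for all large }x.
\]
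Then $J=H_5\rtimes B$, where $H_5$ is Houghton's group. The group $H_5$
is an extension of the finitary symmetric group of $Y$ by
$\Lambda=\{k\in\Z^5:\sum k_i=0\}$. It is finitely
presented~\cite{brown}. So $J$ is amenable and finitely presented. It
acts $2$-transitively on $Y$, with point stabilizers isomorphic to $J$.

For $i=1,2$, join ray $0$ and ray $i$ end to end into a line, and let
$\tau_i\in H_5$ be the unit translation along this line towards ray
$0$. The commutator $[\tau_1,\tau_2]$ is a transposition.

We claim that the normal closure $M$ of $B$ in $J$ is all of $J$. It
contains a non-trivial finitary permutation, hence all even finitary
permutations. The vectors $bk-k$, for $b\in B$ and $k\in\Lambda$,
generate $\Lambda$. It follows that $J/M$ is generated by the image of
a transposition. So $J/M$ is abelian, and it is trivial because a
transposition is a commutator. Consequently finitely many conjugates of
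$B$ generate $J$, and $J$ admits a marking.

Let $H=J^9$ act on $X=Y^9$, and fix a marking of $H$. Let $x_0$ be the
point with all coordinates equal to $(0,0)$. The nine copies of
$\tau_1$ generate a subgroup $\Z^9\le H$ that acts freely on the orbit
of $x_0$. By Lemma~\ref{lem:wreath}, Theorem~\ref{th:fixed} applies to
\[
\Phi(K)=K\wr_XH.
\]
We denote the resulting amenable group by $G_*$.

\begin{proposition}
\label{pr:fp}
The group $G_*$ embeds in a finitely presented amenable group.
\end{proposition}

\begin{proof}
By~\cite[Theorem~1.1]{cornulier}, the group $K\wr_XH$ is finitely
presented if $K$ and $H$ are finitely presented, the point stabilizers
are finitely generated, and $H$ has finitely many orbits on $X^2$.
These conditions hold for $K=P$. Hence
$\Psi(P)=(P\wr_XH)^n\rtimes\alt(n)$ has a finite presentation
$\langle S\mid R\rangle$, where $S$ is the set of letters of a
$4$-marking.

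Choose an endomorphism $\sigma$ of the free group on $S$ such that
$\sigma(s)$ represents in $\Psi(P)$ the element $s$ of the lamp group
of $P\wr_XH$ in coordinate $0$. Let $K$ be a $4$-marked group, obtained
from $P$ by adding a set $Q$ of relators. The natural map
$\Psi(P)\to\Psi(K)$ respects the markings. Since all the copies of $P$
indexed by $X\times\{0,\dots,n-1\}$ are conjugate, its kernel is the
normal closure of $\sigma(Q)$. Therefore
\[
\Psi(K)=\langle S\mid R\cup\sigma(Q)\rangle.
\]
By induction, the relators $R,\sigma(R),\dots,\sigma^{k-1}(R)$ define
$\Psi^k(P)$ for $k\ge1$. Passing to the limit gives
\[
G_*=\langle S\mid\sigma^k(R),\ k\ge0\rangle.
\]

In $G_*=\Psi(G_*)$, the word $\sigma(s)$ represents the element $s$ of
the lamp group. So $\sigma$ induces an injective endomorphism of $G_*$.
The corresponding ascending HNN extension contains $G_*$, and has the
finite presentation
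\[
\langle S,t\mid R,\ tst^{-1}=\sigma(s)\text{ for }s\in S\rangle.
\]
It is amenable, being an extension of an increasing union of copies of
$G_*$ by $\Z$.
\end{proof}

\section{Recurrent extensions}
\label{s:recurrent}

\subsection{Actions of wreath products}

The following lemma is a form of the standard double commutator
argument. For related lower bounds on Schreier graphs of wreath
products, see~\cite{lbmb}.

\begin{lemma}
\label{lem:four}
Let $K$ and $T$ be subgroups of a group acting on a set $V$. Suppose
that $K$ is perfect, and commutes with $tKt^{-1}$ for every non-trivial
$t\in T$. If every quadruple of points of $V$ is fixed by a non-trivial
element of $T$, then $K$ acts trivially on $V$.
\end{lemma}

\begin{proof}
Let $a,b\in K$ and $v\in V$. Choose a non-trivial $t\in T$ fixing $v$,
$av$, $bv$ and $abv$, and put $a'=tat^{-1}$. Then $a'v=av$ and
$a'bv=abv$. Since $a'$ commutes with $b$,
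\[
abv=a'bv=ba'v=bav.
\]
So the perfect group $K$ acts through an abelian quotient.
\end{proof}

Let $G$ be either of the groups $G_A$ and $G_*$. Let
$\iota\colon G\to G$ be the natural isomorphism onto the lamp group of
$G_A\wr G_A$ or of $G_*\wr_XH$, respectively. In both cases the top
group has a subgroup $Z\cong\Z^9$ such that
\begin{equation}
\label{eq:commute}
[\iota(G),\,t\,\iota(G)\,t^{-1}]=1
\qquad\text{for all }t\in Z\setminus\{1\}.
\end{equation}

\begin{lemma}
\label{lem:recurrent}
If $G$ acts on a set and all orbits have recurrent Schreier graphs,
then $\iota(G)$ acts trivially.
\end{lemma}

\begin{proof}
Recurrence passes to the orbits of finitely generated subgroups
(see~\cite[Section~2]{jns} and~\cite[Theorem~3.2]{woess}). So every
$Z$-orbit is a recurrent Cayley graph of an abelian group. By P\'olya's
theorem this group has rank at most $2$. Hence the stabilizer in $Z$ of
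any four points has rank at least $9-8=1$. Apply Lemma~\ref{lem:four}.
\end{proof}

\subsection{A class closed under the four operations}

\begin{lemma}
\label{lem:kernel}
Let $\Gamma$ be a recurrent extension. Let $N$ be the kernel of its
action on the union $V$ of the orbits of all singular points. Then
every finitely generated subgroup of $N$ is an extension of a subgroup
of $\Gamma\cap[[\Hr]]$ by a subgroup of a finite product of groups of
germs of $\Gamma$.
\end{lemma}

\begin{proof}
We argue as at the end of the proof of the main theorem of~\cite{jns}.
Let $N_0\le N$ have a finite symmetric generating set, and let
$\Sigma\subset V$ be the finite set of singular points of the
generators. The group $N_0$ fixes $\Sigma$ pointwise, and so preserves
its complement. At a point outside $\Sigma$, the germ of an element of
$N_0$ is therefore a product of germs from $\Hr$. Taking germs at the
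points of $\Sigma$ gives a homomorphism from $N_0$ to a finite product
of groups of germs. Its kernel lies in $[[\Hr]]$.
\end{proof}

\begin{defi}
Let $\Nc(G)$ be the class of groups $\Gamma$ such that every
homomorphism $G\to\Gamma$ is trivial on $\iota^k(G)$ for some $k\ge0$.
\end{defi}

The identity map shows that $G\notin\Nc(G)$.

\begin{proposition}
\label{pr:closed}
If $\Bc\subset\Nc(G)$, then $\Rc(\Bc)\subset\Nc(G)$. In particular, no
group in $\Rc(\Bc)$ contains $G$.
\end{proposition}

\begin{proof}
The class $\Nc(G)$ is closed under subgroups. It is closed under
directed unions because $G$ is finitely generated.

Suppose that $N$ and $\Gamma/N$ belong to $\Nc(G)$, and let
$\psi\colon G\to\Gamma$ be a homomorphism. For some $k$, the
homomorphism $\psi\circ\iota^k$ takes values in $N$. Then
$\psi\circ\iota^{k+l}$ is trivial for some $l$. So $\Nc(G)$ is closed
under extensions.

Finally, let $\Gamma$ be a recurrent extension with pieces in $\Nc(G)$,
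and let $V$ and $N$ be as in Lemma~\ref{lem:kernel}. That lemma and the
three closure properties just proved give $N\in\Nc(G)$. A homomorphism
$\psi\colon G\to\Gamma$ defines an action of $G$ on $V$ with recurrent
orbits. By Lemma~\ref{lem:recurrent}, the homomorphism
$\psi\circ\iota$ takes values in $N$. Hence $\psi\circ\iota^{1+k}$ is
trivial for some $k$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $A\notin\Bc$ be a countable amenable group, and put $G=G_A$. Let
$T\cong G$ be the top group of $G\wr G\le G$. Consider a homomorphism
$\psi\colon G\to\Gamma$ with $\Gamma\in\Bc$. Since $A$ embeds in $T$
but not in $\Gamma$, the kernel of $\psi$ contains a non-trivial
element $t\in T$. The group $\iota(G)$ commutes with its conjugate by
$t$, so $\psi(\iota(G))$ is abelian. Being perfect, it is trivial.

Thus $\Bc\subset\Nc(G)$, and $G\notin\Rc(\Bc)$ by
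Proposition~\ref{pr:closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fp}]
Put $G=G_*$. By Propositions~\ref{pr:fp} and~\ref{pr:closed}, it is
enough to show that $K=\psi(\iota(G))$ is trivial for every
homomorphism $\psi\colon G\to\Gamma$ with $\Gamma\in\Bc$.

If $\Gamma$ is a torsion group, then $\psi$ is not injective on $Z$.
By~\eqref{eq:commute}, the perfect group $K$ is abelian, hence trivial.
Applying this to the finite quotients of $\Gamma$ settles the
residually finite case.

It remains to show that $\psi(G)$ has exponential growth if $K\ne1$. In
that case $K$ has a non-central element $a$. Let $t$ be the image of a
non-trivial element of $Z$. The groups $t^iKt^{-i}$ commute pairwise.
So $t^iat^{-i}$ does not lie in the group generated by the
$t^jKt^{-j}$ with $j\ne i$. It follows that the $2^k$ elements
\[
a^{e_1}t\,a^{e_2}t\cdots a^{e_k}t,\qquad e_i\in\{0,1\},
\]
are distinct.
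\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:selfwreath}]
The group $G=G_A$ was constructed in Subsection~\ref{ss:regular}. Let
$T\cong G$ be the top group of $G\wr G\le G$. If $G$ acts faithfully on
$V$, then $\iota(G)$ acts non-trivially. By Lemma~\ref{lem:four}, some
point of $V^4$ has trivial stabilizer in $T$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{pr:closed} uses only an action with
recurrent orbits whose kernel belongs to $\Nc(G)$. It therefore also
covers the criterion of~\cite[Corollary~1.4]{jmms} when that criterion
is applied to a recurrent action. There one has
$\Gamma\le F(V)\rtimes Q$, where $Q$ acts on $V$ and $F$ is a functor
from sets to groups. The kernel of the action of $\Gamma$ on $V$ is an
extension of a subgroup of $\Gamma\cap Q$ by a subgroup of $F(V)$.
Theorems~\ref{th:main} and~\ref{th:fp} remain true if we add this
operation, with pieces $\Gamma\cap Q$ and $F(V)$.
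\end{remark}

\begin{remark}
Theorem~\ref{th:main} also remains true if we admit extensions whose
Schreier graphs have sub-exponential growth instead of being recurrent;
compare~\cite[Question~1.11]{jmms}. Indeed, the top group $T\cong G_A$
contains $B\wr\Z$, and so has exponential growth. It cannot have a free
orbit in a product of four orbits of sub-exponential growth. By
Lemma~\ref{lem:four}, the conclusion of Lemma~\ref{lem:recurrent} holds
for such actions of $G_A$, and the rest of the proof is unchanged.
\end{remark}

\end{document}
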